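\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\bx}{{\partial X}}
\newcommand{\Newton}{{N^{1,p}(X,\mu)}}
\newcommand{\B}{{\mathcal B_p}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Av}{{\mathbb E}}
\newcommand{\Tr}{{\mathrm{Tr}_\nu}}
\newcommand{\dyadic}{\mathscr Q}
\newcommand{\real}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Dyadic norm trace spaces and optimal linear extension on weighted trees
\footnotetext{\hspace{-0.35cm}
2020 {\it Mathematics Subject Classification}: 46E35, 30L99, 31C20
\endgraf{{\it Key words and phrases}: weighted tree, trace space, dyadic norm, linear extension, best constant}}}
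\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the trace space of the Newtonian space $N^{1,p}$, $1\le p<\infty$, on a locally finite tree with an arbitrary locally nondegenerate weight by a dyadic norm, up to absolute constants. A bounded linear extension operator always exists for $p>1$, and we determine exactly when one exists for $p=1$. If one exists, then there is one of norm at most $2e+\eta$ for every $\eta>0$. The constant $2e$ is optimal. As a special case we answer a question of Koskela and Wang.
\end{abstract}

\section{Introduction}

Trees and their Cantor-type boundaries are a basic model for trace theory on metric measure spaces. For regular trees with exponential weights, Bj\"orn, Bj\"orn, Gill and Shanmugalingam \cite{BBGS} identified the traces of Newtonian functions with a Besov space. Koskela and Wang \cite{KW} considered the $K$-ary tree, $K\ge2$, with
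\begin{equation}\label{KW-weights}
ds=e^{-\epsilon|x|}\,d|x|,\qquad d\mu_\lambda=e^{-\beta|x|}(|x|+C)^\lambda\,d|x|,\qquad \theta=1-\frac{\beta-\log K}{\epsilon p},
\end{equation}
where $\epsilon>0$, $\beta>\log K$ and $\lambda\in\real$. By their main theorem \cite[Theorem 1.1]{KW}, if $\theta>0$, then the traces of $N^{1,p}(X,\mu_\lambda)$ are the functions $f\in L^p(\nu)$ of finite dyadic energy
\begin{equation}\label{KW-energy}
\sum_{n=1}^\infty e^{\epsilon n\theta p}n^\lambda\sum_{I\in\dyadic_n}\nu(I)|f_I-f_{\widehat I}|^p,
\end{equation}
and they can be extended by a bounded linear operator. Here $\nu$ is the uniform measure on $\bx$, $\dyadic_n$ is the $n$th generation of dyadic sets and $\widehat I$ is the parent of $I$. They asked for the trace space when $\theta=0$, $p>1$ and $\lambda>p-1$ \cite[Remark 3.6]{KW}.

An Orlicz version of this theorem is given in \cite{Wa}, and the existence of traces for general radial weights is studied in \cite{KNW}. There is a parallel line of work on \emph{finite} trees, for the homogeneous seminorm and $1<p<\infty$. Fefferman and Klartag \cite{FK} constructed linear extension operators for radial weights on binary trees. Very recently Yang, Yuan and Zhao \cite{YYZ} and Jiang and Luli \cite{JL} did so for all finite weighted trees, with bounds depending on $p$, and \cite{YYZ} also contains a formula for the trace seminorm. For $p=2$, Kigami \cite{Ki} had expressed the boundary energy of an infinite tree in terms of effective resistances.

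We treat infinite trees with general weights, the full Newtonian norm and all exponents $1\le p<\infty$. Let $(X,\mu)$ be a weighted tree as in Section \ref{s-trees}. We assume no symmetry, no doubling condition and no bound on the degrees, and $\mu(X)$ may be infinite. Call a finite Borel measure $\nu$ on $\bx$ {\it admissible} if every $u\in\Newton$ has a finite limit $T_\nu u(\xi)$ along $\nu$-a.e.\ ray $\xi$. The {\it trace space} $\Tr$ is the range of $T_\nu$, with the norm
$$\|f\|_\Tr=\inf\{\|u\|_\Newton: T_\nu u=f\}.$$
An {\it extension operator} is a right inverse of $T_\nu$.

In Section \ref{s-capacity} we attach to each vertex $x$ two numbers $A_x\ge a_x$. They are the $p$-capacities of the subtree below $x$, seen from $x$ and from the parent of $x$. They determine a probability measure $\omega$ on $V\cup\bx$, where $V$ is the set of vertices. Let $S_x$ be the part of $V\cup\bx$ below $x$. We extend functions on $\bx$ by zero to $V$ and define
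\begin{equation}\label{energy}
\|f\|_\B^p=\sum_{x\in V}\frac{A_x-a_x}{\omega(S_x)}\int_{S_x}|f-f_{S_x}|^p\,d\omega,
\end{equation}
where $f_{S_x}$ is the $\omega$-average. The Besov-type space $\B$ consists of the functions $f\in L^p(\bx,\omega)$ for which this is finite.

\begin{thm}\label{th1}
Let $1\le p<\infty$, let $(X,\mu)$ be a weighted tree and let $\nu$ be admissible. Then $\omega|_\bx$ is admissible, $T_\omega$ maps $\Newton$ onto $\B$, and
$$\tfrac18\|T_\omega u\|_\B\le\|T_\nu u\|_\Tr\le9\|T_\omega u\|_\B\qquad\text{for all }u\in\Newton.$$
Thus $T_\nu u\mapsto T_\omega u$ is an isomorphism of $\Tr$ onto $\B$. If $\mu(X)<\infty$, its inverse sends $f\in\B$ to the $\nu$-a.e.\ limit of the averages $f_{S_x}$ along rays.
\end{thm}

For $p>1$, on a finite tree and without the $L^p$-part of the norm, \eqref{energy} is comparable to the functional in \cite[Section 2]{YYZ}. The rescaling of a finite tree by its capacitary potential, which underlies \eqref{rescale} below, appears in both \cite{YYZ} and \cite{JL}. Our estimates for $p>1$ follow the scheme of \cite{YYZ}, which combines this rescaling with Hardy's inequality and a moving average. The additional points in Theorem \ref{th1} are the mass of $\omega$ on $V$, which accounts for the $L^p$-part, the equality of the kernels of $T_\nu$ and $T_\omega$, the absolute constants, and the case $p=1$, where that rescaling is not available.

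For $p=1$, Peetre's theorem \cite{Pe} on the half-space suggests that linear extension can fail. The ratio $A_x/\omega(S_x)$ is nondecreasing along each ray. Let $R\subset\bx$ be the set of rays along which it is bounded.

\begin{thm}\label{th2}
In the setting of Theorem \ref{th1}, a bounded linear extension operator $\Tr\to\Newton$ exists if and only if $\omega|_R$ is concentrated on an at most countable set. If $p>1$, then $\omega(R)=0$, and so such an operator always exists.
\end{thm}

The necessity is proved by factoring through $\ell^1$, as in the approach of Pe\l czy\'nski and Wojciechowski \cite{PW} to Peetre's theorem. For weighted Euclidean trace theorems with $p=1$, see \cite{Ty15,Ty26}.

Next we determine how much is lost by requiring linearity. Whenever a bounded linear extension operator exists, take the infimum of the norms of such operators, and let $\Lambda_p$ be the supremum of these infima over all $(X,\mu,\nu)$. Define $\Lambda_p^{\rm fin}$ in the same way for extension from the leaves of finite trees with arbitrary edge weights $w_{xy}>0$, using the seminorm $(\sum w_{xy}|u(x)-u(y)|^p)^{1/p}$ and its trace seminorm.

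\begin{thm}\label{th3}
We have $\Lambda_p\le2^{|1-2/p|}e$ for all $1\le p<\infty$, and
$$\Lambda_1=\lim_{p\to1^+}\Lambda_p=\lim_{p\to\infty}\Lambda_p=2e.$$
The same statements hold for $\Lambda_p^{\rm fin}$.
\end{thm}

The bound in \cite{JL} is $\Lambda_p^{\rm fin}\le2p'(p+p')$, which is unbounded at both ends of the range, and the constant in \cite{YYZ} depends on $p$ in an unspecified way. For Lipschitz functions on trees an absolute bound goes back to Matou\v sek \cite{Mat}. Our operator averages uniformly in the logarithm of the scale, a device which also produces the number $e$ in randomized doubling algorithms \cite{CK}. The lower bounds for $\Lambda_p$ use only the trees \eqref{KW-weights} with $\lambda=0$. By orthogonal projection $\Lambda_2=1$. We do not determine $\Lambda_p$ for a fixed $p\ne1,2$.

For radial weights the description is explicit and involves only the uniform measure. Let $w_x$ be the edge conductances defined in \eqref{conductance}, put $\sigma_n=K^nw_x$ for $|x|=n$, and set
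\begin{equation}\label{Dn}
D_n=\Big(\sum_{k>n}\sigma_k^{-1/(p-1)}\Big)^{1-p}\quad(p>1),\qquad D_n=\inf_{k>n}\sigma_k\quad(p=1).
\end{equation}
If $\mu(X)<\infty$, the uniform measure is admissible exactly when $D_0>0$ \cite[Theorem 1.1]{KNW}. If $\mu(X)=\infty$, every trace that exists is zero \cite[Theorem 1.2]{KNW}. So the next theorem covers all nontrivial radial cases.

\begin{thm}\label{th4}
Let $X$ be a $K$-ary tree, $K\ge2$, with radial metric and measure, and let $\nu$ be the uniform measure. Suppose that $1\le p<\infty$, $\mu(X)<\infty$ and $D_0>0$. Then $\Tr$ consists of the functions for which
$$\|f\|_{L^p(\nu)}^p+\sum_{n=1}^\infty(D_n-D_{n-1})\sum_{I\in\dyadic_n}\int_I|f-f_I|^p\,d\nu$$
is finite, and this quantity is comparable to $\|f\|_\Tr^p$. A bounded linear extension operator exists if and only if $D_n\to\infty$, which is automatic for $p>1$.
\end{thm}

\begin{cor}\label{cor}
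Consider the weights \eqref{KW-weights} with $p\ge1$, $\theta=0$ and $\lambda>p-1$. The trace space of $N^{1,p}(X,\mu_\lambda)$ is given by
$$\|f\|_\Tr^p\approx\|f\|_{L^p(\nu)}^p+\sum_{k=1}^\infty2^{k(\lambda-p+1)}\sum_{I\in\dyadic_{2^k}}\nu(I)|f_I-f_{\widetilde I}|^p<\infty,$$
where $I\subset\widetilde I\in\dyadic_{2^{k-1}}$. It is a proper subspace of $L^p(\nu)$, and it has a bounded linear extension operator.
\end{cor}

For $p>1$ this answers the question of Koskela and Wang. The case $p=1$ is \cite[Theorem 1.3]{KW}, and the same computation recovers \eqref{KW-energy} for $\theta>0$. Related borderline estimates on the half-space are proved in \cite{HWWX}. For the classical half-space results with weights depending on the normal variable, due to Kalyabin and Ginzburg, see the introduction of \cite{Ty26}.

Section \ref{s2} introduces weighted trees, Newtonian spaces, the measure $\omega$ and the space $\B$. Section \ref{s3} proves the theorems in the order stated.

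All functions are real-valued, and $p'=p/(p-1)$ for $p>1$. We write $F\lesssim G$ if $F\le CG$ with $C$ independent of the functions and indices involved, and $F\approx G$ if also $G\lesssim F$.

\section{Preliminaries}\label{s2}

\subsection{Weighted trees and their boundaries}\label{s-trees}

Let $X$ be a tree with vertex set $V$ and root $0$, in which each vertex has a finite, nonzero number of children. For $x\in V$, let $|x|$ be the number of edges between $0$ and $x$. For $x\ne0$, let $\hat x$ be its parent and $e_x$ the edge $[\hat x,x]$.

The boundary $\bx$ is the set of rays $\xi$ from the root, and $x_n(\xi)$ is the vertex of $\xi$ with $|x_n(\xi)|=n$. Put $\Omega=V\cup\bx$. For $x\in V$ and $\xi\in\Omega$ we write $x\le\xi$ if $x$ lies on the geodesic from $0$ to $\xi$, and we set
$$V_x=\{y\in V:x\le y\},\qquad I_x=\{\xi\in\bx:x\le\xi\},\qquad S_x=V_x\cup I_x.$$
The sets $S_x$ generate the Borel $\sigma$-algebra of $\Omega$. The dyadic sets of generation $n$ are $\dyadic_n=\{I_x:|x|=n\}$. On the $K$-ary tree, the uniform measure is given by $\nu(I_x)=K^{-|x|}$, and $\Av_nf$ is the function equal to the $\nu$-average $f_I$ on each $I\in\dyadic_n$.

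Each edge is an interval of finite positive length, with length element $ds$. Let $d\mu=\rho\,ds$, where $\rho:X\to(0,\infty)$ is a Borel function, and define the {\it conductances}
\begin{equation}\label{conductance}
w_x=\Big(\int_{e_x}\rho^{-1/(p-1)}\,ds\Big)^{1-p}\quad(p>1),\qquad w_x=\operatorname*{ess\,inf}_{e_x}\rho\quad(p=1).
\end{equation}
We call $(X,\mu)$ a {\it weighted tree} if $\mu(e_x)<\infty$ and $w_x>0$ for all $x\ne0$. These are the local assumptions of \cite{KNW}, and no uniformity is required in them. By H\"older's inequality and its converse, $w_x$ is the largest constant such that
\begin{equation}\label{edge}
w_x\Big(\int_{e_x}g\,ds\Big)^p\le\int_{e_x}g^p\,d\mu\qquad\text{for all }g\ge0.
\end{equation}

We say that $V$ is {\it $\delta$-fine} if $\mu(e_x)\le\delta^pw_x$ for all $x\ne0$. For any $\delta>0$ this can be arranged by inserting finitely many vertices into each edge, because shortening an edge does not decrease its conductance. Doing so changes neither $(X,\mu)$ nor $\bx$.

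\subsection{Newtonian spaces on $X$}

By \eqref{edge}, an upper gradient in $L^p(\mu)$ is $ds$-integrable on each edge. Hence $\Newton$ consists of the functions that are absolutely continuous on each closed edge and satisfy
$$\|u\|_\Newton^p=\int_X|u|^p\,d\mu+\int_X|u'|^p\,d\mu<\infty,$$
where $u'=du/ds$; compare \cite[Section 2.2]{KNW}.

Most of our work takes place in a discrete space. Let $w_x>0$ $(x\ne0)$ and $m_x\ge0$ $(x\in V)$ be any numbers. For $u:V\to\real$ put $\nabla u(y)=u(y)-u(\hat y)$ and
$$\En_x(u)=\sum_{y>x}w_y|\nabla u(y)|^p+\sum_{y\ge x}m_y|u(y)|^p,\qquad\|u\|_W=\En_0(u)^{1/p}.$$
The space $W=\{u:\|u\|_W<\infty\}$ is a Banach space under $|u(0)|+\|u\|_W$. For $u\in W$,
\begin{equation}\label{tail}
\sum_{|x|=n}\En_x(u)\to0\qquad\text{as }n\to\infty.
\end{equation}

\begin{lem}\label{l-discrete}
Let $(X,\mu)$ be a weighted tree and $\delta>0$. There is a linear operator $J$ that extends each $v:V\to\real$ to a function which is monotone and absolutely continuous on every edge, with
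$$\int_X|(Jv)'|^p\,d\mu\le(1+\delta)^p\sum_{x\ne0}w_x|\nabla v(x)|^p.$$
If $V$ is $\delta$-fine, $m_0=0$ and $m_x=\mu(e_x)$ for $x\ne0$, then
$$\|u|_V\|_W\le(1+\delta)\|u\|_\Newton,\qquad\|Jv\|_\Newton\le(1+2\delta)\|v\|_W.$$
\end{lem}

\begin{proof}
Since \eqref{edge} is sharp, there is a monotone absolutely continuous $\psi_x$ on $e_x$ with $\psi_x(\hat x)=0$, $\psi_x(x)=1$ and $\int_{e_x}|\psi_x'|^p\,d\mu\le(1+\delta)^pw_x$. Put $Jv=v(\hat x)+\nabla v(x)\psi_x$ on $e_x$.

Suppose that $V$ is $\delta$-fine. Let $\bar u$ be the step function equal to $u(x)$ inside $e_x$. Then $\int_X|\bar u|^p\,d\mu=\sum m_x|u(x)|^p$ and
$$\int_X|u-\bar u|^p\,d\mu\le\delta^p\sum_{x\ne0}w_x(\operatorname{osc}_{e_x}u)^p.$$
The last sum is at most $\int_X|u'|^p\,d\mu$ by \eqref{edge}, and it equals $\sum w_x|\nabla v(x)|^p$ if $u=Jv$. Both estimates now follow from \eqref{edge} and Minkowski's inequality.
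\end{proof}

\subsection{Capacities and the measure $\omega$}\label{s-capacity}

We call a closed subspace $Z\subset W$ {\it local} if it contains all finitely supported functions, and $u\chi_{V_x}\in Z$ whenever $u\in Z$ and $x\in V$.

Here is the main example. Let $\nu$ be a finite Borel measure on $\bx$ such that $T_\nu u(\xi)=\lim_nu(x_n(\xi))$ exists and is finite $\nu$-a.e.\ for each $u\in W$. A pointwise limit of a sequence of continuous linear maps from a Banach space into a topological vector space is continuous \cite[Theorem 2.8]{Ru}. So $T_\nu$ is continuous with respect to convergence in $\nu$-measure, and its kernel $Z_\nu$ is local.

Fix a local subspace $Z$. Put $a_0=0$ and
$$A_x=\inf\{\En_x(u):u\in Z,\ u(x)=1\},\qquad a_x=\min_{t\in\real}\big(w_x|1-t|^p+A_x|t|^p\big)\quad(x\ne0).$$
By locality, a competitor for $A_x$ can be chosen independently below the different children of $x$. Therefore
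\begin{equation}\label{recursion}
A_x=m_x+\sum_{\hat y=x}a_y.
\end{equation}
{\it We assume from now on that $A_x>0$ for all $x$.} Then, for $x\ne0$,
\begin{equation}\label{series}
a_x^{1-p'}=w_x^{1-p'}+A_x^{1-p'}\quad(p>1),\qquad a_x=\min\{w_x,A_x\}\quad(p=1).
\end{equation}

In Theorems \ref{th1} and \ref{th2} we use the following data: any $1$-fine vertex set, $m_0=0$, $m_x=\mu(e_x)$ for $x\ne0$, and $Z=Z_\nu$. The required limits exist by Lemma \ref{l-discrete}, since $\nu$ is admissible. The positivity of $A_x$ is automatic: $A_x\ge m_x>0$ for $x\ne0$, and then $A_0>0$ by \eqref{recursion}.

Start a particle at the root. At a vertex $x$ it stops with probability $m_x/A_x$ and moves to a child $y$ with probability $a_y/A_x$. Let $\omega$ be the distribution of its final position in $\Omega$. Every $S_x$ has positive measure. Put
$$D_x=A_x/\omega(S_x),\qquad D_{\hat0}=0.$$
By the definition of $\omega$,
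\begin{equation}\label{density}
a_x=D_{\hat x}\,\omega(S_x),\qquad m_x=D_x\,\omega(\{x\}).
\end{equation}
As $a_x\le A_x$, we have $D_{\hat x}\le D_x$. For $\xi\in\bx$ let $D_\xi=\sup_{x\le\xi}D_x$, so that
$$R=\{\xi\in\bx:D_\xi<\infty\}.$$
For $p>1$ put $h_x=D_x^{1-p'}$. Then \eqref{series} and \eqref{density} give $h_x<h_{\hat x}$ for $x\neq 0$, and
\begin{equation}\label{rescale}
w_x=(h_{\hat x}-h_x)^{1-p}\,\omega(S_x)\quad(x\ne0),\qquad m_x=h_x^{1-p}\,\omega(\{x\})\quad(x\in V).
\end{equation}

\subsection{Besov-type spaces on $\bx$}

Functions on $\bx$ are always extended by zero to $V$, and $\|\cdot\|_p$ denotes the norm of $L^p(\Omega,\omega)$.

\begin{defn}
Given $w$, $m$ and $Z$ as above, the {\it Besov-type space} $\B$ consists of all $f\in L^p(\bx,\omega)$ for which the dyadic energy \eqref{energy} is finite.
\end{defn}

If $m\not\equiv0$, then $\omega(V)>0$ and the term $x=0$ in \eqref{energy} controls $\|f\|_p^p$, so $\|\cdot\|_\B$ is a norm. If $m\equiv0$, it is a seminorm.

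For $\tau>0$ let $\Pi_\tau=\{x\in V:D_{\hat x}\le\tau<D_x\}$. The sets $S_x$, $x\in\Pi_\tau$, partition $\{\xi\in\Omega:D_\xi>\tau\}$. Define $P_\tau f=f_{S_x}$ on each of them, and $P_\tau f=f$ elsewhere. This is the conditional expectation with respect to the $\sigma$-algebra of Borel sets that split none of these $S_x$. These $\sigma$-algebras increase with $\tau$. By \eqref{density},
\begin{equation}\label{integral-form}
\|f\|_\B^p=\sum_{x\in V}(D_x-D_{\hat x})\int_{S_x}|f-f_{S_x}|^p\,d\omega=\int_0^\infty\|f-P_\tau f\|_p^p\,d\tau.
\end{equation}

\section{Proofs}\label{s3}

\subsection{Proof of Theorem \ref{th1}}

We first work in the discrete space, with arbitrary $w$, $m$ and $Z$ as in Section \ref{s-capacity}. We write $Tu(\xi)=\lim_nu(x_n(\xi))$, and ``a.e.'' refers to $\omega$. Put
$$k_1=1,\qquad k_p=p^{1/p}(p')^{1/p'}=p\,(p-1)^{1/p-1}\quad(p>1).$$
Then $1\le k_p\le2$, by the weighted arithmetic-geometric mean inequality. For $p=1$ we also use the seminorm
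$$\|u\|_*=\sum_{x\ne0}a_x|\nabla u(x)|+\sum_{x\in V}m_x|u(x)|\le\|u\|_W.$$

\medskip\noindent{\bf Trace Part.}

\begin{lem}\label{l-rays}
If $g_x\ge0$ and $\sum_{x\ne0}w_xg_x^p<\infty$, then $\sum_{0<x\le\xi}g_x<\infty$ for a.e.\ $\xi$. In particular, $f=Tu$ exists a.e.\ for each $u\in W$. It satisfies
\begin{gather}
D_x\int_{S_x}|f-u(x)|^p\,d\omega\le\En_x(u)\qquad(x\in V),\label{poincare}\\
\sum_{x\in V}(D_x-D_{\hat x})\int_{S_x}|f-u(x)|^p\,d\omega\le k_p^p\,\|u\|_W^p.\label{hardy}
\end{gather}
For $p=1$ all this remains true with the weights $a_x$ in place of $w_x$, and hence for all $u$ with $\|u\|_*<\infty$.
\end{lem}

\begin{proof}
Let $p>1$. By \eqref{rescale} and H\"older's inequality,
$$\Big(\sum_{0<x\le\xi}g_x\Big)^p\le h_0^{p-1}\sum_{0<x\le\xi}\frac{w_xg_x^p}{\omega(S_x)},$$
and the right-hand side is integrable. This proves the first claim.

For $\xi\in\Omega$ define a function $\gamma_\xi$ on $(0,\infty)$ as follows. On $(h_y,h_{\hat y}]$, where $0<y\le\xi$, it equals $|\nabla u(y)|/(h_{\hat y}-h_y)$. If $\xi\in V$, it equals $|u(\xi)|/h_\xi$ on $(0,h_\xi]$. Elsewhere it is zero. Since $f=0$ on $V$, and by \eqref{rescale},
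\begin{equation}\label{gamma}
|f(\xi)-u(x)|\le\int_0^{h_x}\gamma_\xi\,dt\quad\text{for a.e. }\xi\in S_x,\qquad\int_{S_x}\int_0^{h_x}\gamma_\xi^p\,dt\,d\omega=\En_x(u).
\end{equation}
H\"older's inequality gives \eqref{poincare}, as $h_x^{1-p}=D_x$. Next, $h_x\le\tau^{1-p'}$ for $\tau\le D_x$. The substitution $\tau=t^{1-p}$ and Hardy's inequality \cite[Theorem 327]{HLP} yield
\begin{align*}
\sum_{x\le\xi}(D_x-D_{\hat x})|f(\xi)-u(x)|^p&\le\int_0^\infty\Big(\int_0^{\tau^{1-p'}}\gamma_\xi\Big)^p\,d\tau=(p-1)\int_0^\infty\Big(\frac1t\int_0^t\gamma_\xi\Big)^p\,dt\\
&\le(p-1)(p')^p\int_0^\infty\gamma_\xi^p\,dt.
\end{align*}
Since $(p-1)(p')^p=k_p^p$, integration gives \eqref{hardy}.

Let $p=1$. By \eqref{density}, $a_x\ge D_0\,\omega(S_x)$ for $x\ne0$, which gives the first claim. For a.e.\ $\xi\in S_x$,
$$|f(\xi)-u(x)|\le\sum_{x<y\le\xi}|\nabla u(y)|+\chi_V(\xi)|u(\xi)|.$$
To get \eqref{poincare}, multiply by $D_x$, use $D_x\le D_{\hat y}$ and $D_x\le D_\xi$, and integrate with the help of \eqref{density}. To get \eqref{hardy}, multiply instead by $D_x-D_{\hat x}$ and sum over $x\le\xi$. The result is at most $\sum_{0<y\le\xi}D_{\hat y}|\nabla u(y)|+\chi_V(\xi)D_\xi|u(\xi)|$, whose integral is $\|u\|_*$.
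\end{proof}

\begin{prop}\label{p-trace}
For $u\in W$ we have $\|Tu\|_\B\le2^{|1-2/p|}k_p\|u\|_W$, and $Tu=0$ a.e.\ if and only if $u\in Z$. If $p>1$, then $\omega(R)=0$.
\end{prop}

\begin{proof}
Let $f=Tu$. It belongs to $L^p(\omega)$ by \eqref{poincare} with $x=0$. Let $U_\tau=u(x)$ on $S_x$ for $x\in\Pi_\tau$, and $U_\tau=f$ elsewhere. Then $f-P_\tau f=(\mathrm{Id}-P_\tau)(f-U_\tau)$. The operator $\mathrm{Id}-P_\tau$ has norm at most $2$ on $L^1$ and $L^\infty$ and at most $1$ on $L^2$. By the Riesz--Thorin theorem its norm on $L^p$ is at most $2^{|1-2/p|}$. The left-hand side of \eqref{hardy} equals $\int_0^\infty\|f-U_\tau\|_p^p\,d\tau$, so the norm estimate follows from \eqref{integral-form}.

If $u\in Z$, then $A_x|u(x)|^p\le\En_x(u)$ by the definition of $A_x$. Hence
$$D_0\sum_{|x|=n}\omega(S_x)|u(x)|^p\le\sum_{|x|=n}\En_x(u)\to0,$$
and $Tu=0$ a.e.\ by Fatou's lemma.

Conversely, if $Tu=0$ a.e., then $A_x|u(x)|^p\le\En_x(u)$ by \eqref{poincare}. For each $x$ choose
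\begin{equation}\label{phi}
\varphi_x\in Z\ \text{ vanishing outside }V_x,\qquad\varphi_x(x)=1,\qquad\En_x(\varphi_x)\le2A_x.
\end{equation}
Replace $u$ by $u(x)\varphi_x$ on each $V_x$ with $|x|=n$. The new function $u^{(n)}$ lies in $Z$ and agrees with $u$ up to level $n$. Moreover $\|u-u^{(n)}\|_W^p\le3^p\sum_{|x|=n}\En_x(u)\to0$ by \eqref{tail}. Thus $u\in Z$.

Finally let $p>1$. Put $\ell_\xi=D_\xi^{1-p'}>0$ for $\xi\in R$, and $\ell_\xi=0$ on the rest of $\Omega$. Take $u\in Z$ with $u(0)=1$. The function $\gamma_\xi$ vanishes outside $(\ell_\xi,h_0]$, and $\int\gamma_\xi\,dt\ge1$ for a.e.\ $\xi$ because $Tu=0$. By \eqref{gamma} and H\"older's inequality,
$$\En_0(u)\ge\int_\Omega(h_0-\ell_\xi)^{1-p}\,d\omega.$$
The infimum of the left-hand side is $A_0=h_0^{1-p}$. Hence $\ell_\xi=0$ a.e.
\end{proof}

\medskip\noindent{\bf Extension Part.}
The next two lemmas are needed only for $p=1$. Let $W_*$ be the Banach space of all $v$ with $v(0)=0$ and $\|v\|_*<\infty$. By Lemma \ref{l-rays}, $T:W_*\to L^1(\omega)$ is bounded.

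\begin{lem}\label{l-correct}
Let $p=1$ and $\eta>0$. There is a linear map $Q$ from $\{v:\|v\|_*<\infty\}$ to $W$ such that $\|Qv\|_W\le(1+\eta)\|v\|_*$ and $TQv=Tv$ a.e.
\end{lem}

\begin{proof}
For $x\ne0$ choose $\phi_x\in Z$, vanishing outside $V_x$, with
$$w_x|1-\phi_x(x)|+\En_x(\phi_x)\le(1+\eta)a_x.$$
If $w_x\le A_x$ we take $\phi_x=0$, and otherwise we take an almost minimizer for $A_x$. In both cases $\|\phi_x\|_*\le(2+\eta)a_x$. Define
$$Qv=v-\sum_{x\ne0}\nabla v(x)\phi_x=v(0)+\sum_{x\ne0}\nabla v(x)(\chi_{V_x}-\phi_x).$$
Both sums are finite at each vertex. The first one converges absolutely in $W_*$, and $T\phi_x=0$ by Proposition \ref{p-trace}. So $TQv=Tv$. Using the first expression for the values of $Qv$ and the second for its gradient, we get
$$\|Qv\|_W\le\sum_{x\in V}m_x|v(x)|+\sum_{x\ne0}|\nabla v(x)|\big(w_x|1-\phi_x(x)|+\En_x(\phi_x)\big)\le(1+\eta)\|v\|_*.\qedhere$$
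\end{proof}

The following lemma is a version of Gagliardo's nonlinear extension \cite{Ga}, carried out on the set $R$.

\begin{lem}\label{l-gagliardo}
Let $p=1$ and $\eta>0$. If $g$ vanishes outside $R$ and $\int_R|g|D_\xi\,d\omega<\infty$, then $g=Tv$ for some $v\in W_*$ with $\|v\|_*\le(1+\eta)\int_R|g|D_\xi\,d\omega$.
\end{lem}

\begin{proof}
Let $\mathcal N(g)=\inf\{\|v\|_*:v\in W_*,\ Tv=g\}\in[0,\infty]$. It suffices to show that $\mathcal N(g)\le\int_R|g|D_\xi\,d\omega$. Since $W_*$ is complete and $T$ is bounded, $\mathcal N(\sum g_j)\le\sum\mathcal N(g_j)$ for every series converging in $L^1(\omega)$.

Fix $M>0$ and let $R_M=\{\xi\in\bx:D_\xi\le M\}$. For a vertex $z\ne0$ with $D_z\le M$, let $v_z$ be the characteristic function of $\{y\in V_z:D_y\le M\}$. Then $Tv_z=\chi_{I_z\cap R_M}$, and by \eqref{density},
$$\|v_z\|_*=a_z+\sum_{y\in V_z,\,D_y\le M}m_y+\sum_{y\in V_z\cap\Pi_M}a_y\le M\omega(S_z)+M\omega(S_z\setminus R_M).$$
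Given $x\in V$ and $n>|x|$, sum the functions $v_z$ over $z\in V_x$ with $|z|=n$ and $D_z\le M$. The sum has trace $\chi_{I_x\cap R_M}$. The union of the corresponding sets $S_z$ decreases to $I_x\cap R_M$ as $n\to\infty$. Therefore
$$\mathcal N(\chi_{I_x\cap R_M})\le M\omega(I_x\cap R_M).$$
A finite linear combination of such characteristic functions can be written with disjoint sets $I_x$, and so it satisfies $\mathcal N(g)\le M\|g\|_1$. These combinations are dense in $L^1(R_M)$. By countable subadditivity the inequality holds on all of $L^1(R_M)$.

For general $g$, fix $b>1$ and split $R$ into the sets $\{b^{j-1}<D_\xi\le b^j\}$. This gives $\mathcal N(g)\le b\int_R|g|D_\xi\,d\omega$. Let $b\to1$.
\end{proof}

\begin{prop}\label{p-extension}
Let $1\le p<\infty$ and $\eta>0$. There is a map $E:\B\to W$ such that $TEf=f$ a.e.\ and
$$\|Ef\|_W\le(1+\eta)\frac e{k_p}\|f\|_\B.$$
It can be chosen linear if $\omega|_R$ is concentrated on an at most countable set.
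\end{prop}

\begin{proof}
For $f\in\B$, $\tau>0$ and $\xi\in\Omega$, define
$$G(\tau,\xi)=\frac1p\int_{e^{-p}\tau}^\tau P_tf(\xi)\,\frac{dt}t,\qquad H(\tau,\xi)=\frac1p\big(P_\tau f(\xi)-P_{e^{-p}\tau}f(\xi)\big).$$
By the martingale convergence theorem, $f_{S_{x_n(\xi)}}\to f(\xi)$ for a.e.\ $\xi\in\bx$. So for a.e.\ $\xi\in\Omega$ the function $t\mapsto P_tf(\xi)$ is bounded and tends to $f(\xi)$ as $t\to\infty$. For such $\xi$, the function $G(\cdot,\xi)$ is locally Lipschitz, $\tau\,\partial_\tau G=H$ for almost every $\tau$, and $G(\infty,\xi)=f(\xi)$. Since $pH=P_\tau(f-P_{e^{-p}\tau}f)$ and $P_\tau$ is a contraction, \eqref{integral-form} gives
\begin{equation}\label{H}
\int_\Omega\int_0^\infty|H|^p\,d\tau\,d\omega\le\Big(\frac ep\Big)^p\|f\|_\B^p.
\end{equation}
For $t<D_x$ the function $P_tf$ is constant on $S_x$. Hence
$$u(x)=G(D_x,\xi),\qquad\xi\in S_x,$$
is well defined, and it is linear in $f$. For a.e.\ $\xi\in\bx$ we have $Tu(\xi)=G(D_\xi,\xi)$. In particular $Tu=f$ a.e.\ on $\bx\setminus R$.

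Let $p>1$. Then $Tu=f$ a.e., since $\omega(R)=0$. For $0<\tau_1<\tau_2\le\infty$, H\"older's inequality gives
$$\big(\tau_1^{1-p'}-\tau_2^{1-p'}\big)^{1-p}|G(\tau_2,\xi)-G(\tau_1,\xi)|^p\le(p-1)^{p-1}\int_{\tau_1}^{\tau_2}|H|^p\,d\tau.$$
Apply this to the intervals $(D_{\hat x},D_x)$ with $0<x\le\xi$. If $\xi\in V$, apply it also to $(D_\xi,\infty)$, where $G(\infty,\xi)=0$. Sum these inequalities and integrate over $\xi$. By \eqref{rescale} and \eqref{H},
$$\|u\|_W^p\le(p-1)^{p-1}\Big(\frac ep\Big)^p\|f\|_\B^p=\Big(\frac e{k_p}\Big)^p\|f\|_\B^p.$$
We take $Ef=u$.

Let $p=1$. Now we use $\tau_1|G(\tau_2,\xi)-G(\tau_1,\xi)|\le\int_{\tau_1}^{\tau_2}|H|\,d\tau$ on the same intervals, and also on $(D_\xi,\infty)$ for $\xi\in R$. With $g=f-Tu$, \eqref{density} and \eqref{H} give
$$\|u\|_*+\int_R|g|D_\xi\,d\omega\le e\|f\|_\B.$$
Take $v$ from Lemma \ref{l-gagliardo} and put $Ef=Q(u+v)$. Then $TEf=f$ and $\|Ef\|_W\le(1+\eta)^2e\|f\|_\B$, which suffices as $\eta$ is arbitrary.

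Only the choice of $v$ may be nonlinear. Suppose that $\omega|_R$ is concentrated on its atoms $\zeta$. By Lemma \ref{l-gagliardo} we can fix $v^\zeta\in W_*$ with $Tv^\zeta=\chi_{\{\zeta\}}$ and $\|v^\zeta\|_*\le(1+\eta)D_\zeta\,\omega(\{\zeta\})$. Then $v=\sum_\zeta g(\zeta)v^\zeta$ has the required properties and is linear in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $V$ be $\delta$-fine with $\delta\le1$, and let $Z=Z_\nu$. For $u\in\Newton$, apply Lemma \ref{l-rays} to $g_x=\int_{e_x}|u'|\,ds$, using \eqref{edge}. It shows that $u$ has finite variation along $\omega$-a.e.\ ray, so $\omega|_\bx$ is admissible.

By Proposition \ref{p-trace}, $T_\nu$ and $T_\omega$ have the same kernel. By Lemma \ref{l-discrete} and Propositions \ref{p-trace} and \ref{p-extension}, $T_\omega$ maps into $\B$, it has the right inverse $JE$, and
\begin{equation}\label{two-sided}
\begin{aligned}
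\|T_\omega u\|_\B&\le(1+\delta)\,2^{|1-2/p|}k_p\,\|T_\nu u\|_\Tr,\\
\|T_\nu u\|_\Tr&\le(1+2\delta)\,\frac e{k_p}\,\|T_\omega u\|_\B.
\end{aligned}
\end{equation}
The two constants are at most $8$ and $3e<9$.

Suppose now that $\mu(X)<\infty$, and let $f=T_\omega u$. By \eqref{poincare}, $|f_{S_x}-u(x)|^p\le\En_x(u)/A_x$. So it remains to show that $\En_x(u)/A_x\to0$ along $\nu$-a.e.\ ray. Fix $t>0$. Let $\Gamma_n$ be the set of minimal vertices among those with $|x|\ge n$ and $\En_x(u)>tA_x$. By \eqref{tail}, $\sum_{x\in\Gamma_n}A_x\to0$. With $\varphi_x$ as in \eqref{phi}, the functions $v^{(n)}=\sum_{x\in\Gamma_n}(\chi_{V_x}-\varphi_x)$ vanish at the root and on $\Gamma_n$, and
$$\|v^{(n)}\|_W\le\Big(\sum_{|y|\ge n}m_y\Big)^{1/p}+\Big(2\sum_{x\in\Gamma_n}A_x\Big)^{1/p}\to0.$$
Hence $T_\nu v^{(n)}\to0$ in $\nu$-measure. But $T_\nu v^{(n)}=1$ $\nu$-a.e.\ on $\bigcup_{x\in\Gamma_n}I_x$, and this set contains every ray along which $\limsup\En_x(u)/A_x>t$. Such rays therefore form a $\nu$-null set.
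\end{proof}

\begin{rem}
No boundary measure has to be given in advance. Take for $Z$ the closure of the finitely supported functions. Then $A_x$ is computed from the weights alone: start the recursion \eqref{recursion}, \eqref{series} with $a_y=w_y$ at level $n$, and let $n\to\infty$. By the proof above, the resulting measure $\omega|_\bx$ is admissible and has trace space $\B$. Since this $Z$ is the smallest local subspace, the trace with respect to this measure determines the trace with respect to every admissible measure.
\end{rem}

\subsection{Proof of Theorem \ref{th2}}

\begin{prop}\label{p-nonlinear}
In the discrete setting, let $p=1$ and suppose that $\omega|_R$ is not concentrated on an at most countable set. Then there is no linear map $E:\B\to W$ with $TEf=f$ and $\|Ef\|_W\lesssim\|f\|_1+\|f\|_\B$.
\end{prop}

\begin{proof}
There are $M<\infty$ and a Borel set $Y\subset\{\xi\in\bx:D_\xi\le M\}$ such that $\omega|_Y$ is nonzero and has no atoms. If $f\in L^1(Y)$, then $P_\tau f=f$ for $\tau\ge M$. So $\|f\|_\B\le2M\|f\|_1$ by \eqref{integral-form}.

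If $E$ existed, this estimate and \eqref{poincare} with $x=0$ would give
$$|Ef(0)|+\|Ef\|_W\approx\|f\|_1\qquad\text{for }f\in L^1(Y).$$
The left-hand side is the $\ell^1$-norm of a sequence depending linearly on $f$. Thus $L^1(Y)$ would be isomorphic to a subspace of $\ell^1$. By Schur's theorem, weakly null sequences in $\ell^1$ tend to zero in norm. A Rademacher sequence on $Y$ is weakly null in $L^1(Y)$ and has constant positive norm, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If the condition on $\omega|_R$ holds, take the linear map $E$ from Proposition \ref{p-extension}. By Theorem \ref{th1},
\begin{equation}\label{operator}
T_\nu u\longmapsto JE(T_\omega u)
\end{equation}
is a well-defined bounded linear extension operator. Conversely, compose a bounded linear extension operator with the isomorphism $\B\to\Tr$ and with restriction to $V$. This gives a bounded linear right inverse of $T:W\to\B$. For $p=1$ the condition then follows from Proposition \ref{p-nonlinear}. For $p>1$ we have $\omega(R)=0$ by Proposition \ref{p-trace}.
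\end{proof}

\subsection{Proof of Theorem \ref{th3}}

The lower bounds rest on the following lemma. Consider the $K$-ary tree with the uniform measure $\nu$, and fix $q>1$. For $u:V\to\real$ put $u_n(\xi)=u(x_n(\xi))$ and
$$[u]_p^p=\sum_{x\ne0}(q^p/K)^{|x|}|\nabla u(x)|^p=\sum_{n=1}^\infty q^{np}\|u_n-u_{n-1}\|_{L^p(\nu)}^p.$$
Let $\mathcal U_N$ be the space of all $u$ with $u_n=u_N$ for $n\ge N$. Let $\mathcal F_N$ be the space of functions on $\bx$ that are constant on each $I\in\dyadic_N$.

\begin{lem}\label{l-sharp}
Let $K\ge3$ and $L<\infty$, and let the exponents $p_N\in[1,\infty)$ tend to $1$ or to $\infty$. Suppose that for each $N\ge1$ there is a linear map $E_N$ from $\mathcal F_N$ to functions on $V$ such that $(E_Nf)_n\to f$ $\nu$-a.e.\ and
\begin{equation}\label{hypothesis}
[E_Nu_N]_{p_N}\le L\Big([u]_{p_N}+\frac1N\sup|u|\Big)\qquad\text{for all }u\in\mathcal U_N.
\end{equation}
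Then
$$L\ge2e\Big(1-\frac2K\Big)\frac{\log q}{q-1}.$$
\end{lem}

\begin{proof}
{\it Step 1: symmetrization.} Fix $N$ and write $p=p_N$. Since $[E_Nf]_p<\infty$, we have $(E_Nf)_n\to f$ in $L^p(\nu)$. Replace $E_Nf$ by the average of $(E_N(f\circ\alpha))\circ\alpha^{-1}$ over the compact group of root-preserving automorphisms $\alpha$. This preserves \eqref{hypothesis} by Minkowski's inequality. It also preserves the convergence in $L^p(\nu)$, since there are only finitely many functions $f\circ\alpha$.

Now the functional $f\mapsto E_Nf(x)$ is invariant under the stabilizer of $x$. It is therefore a linear combination of the averages $f_{I_y}$ with $y\le x$ and $|y|\le N$, and the coefficients depend only on $|x|$ and $|y|$. With $\Av_{-1}=0$ we can thus write
$$(E_Nf)_n=\sum_{k=0}^Nb_{n,k}(\Av_k-\Av_{k-1})f,$$
where $b_{n,k}=0$ for $k>n$ and $b_{n,k}\to1$ as $n\to\infty$. The numbers $d_{n,k}=b_{n,k}-b_{n-1,k}$, $n\ge1$, satisfy
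\begin{equation}\label{d}
d_{n,k}=0\quad\text{for }k>n,\qquad\sum_{n\ge1}d_{n,k}=1\quad\text{for }k\ge1.
\end{equation}

Fix a ray with vertices $z_0,z_1,\dots$. Put $\pi_k=K^k\chi_{I_{z_k}}$, $\pi_{-1}=0$ and
$$\Phi_{n,j}=\sum_{k=0}^jd_{n,k}(\pi_k-\pi_{k-1})=d_{n,j}\pi_j+\sum_{k=0}^{j-1}(d_{n,k}-d_{n,k+1})\pi_k.$$
For $j\le N$ we then have
\begin{equation}\label{Phi}
(E_N\pi_j)_n-(E_N\pi_j)_{n-1}=\Phi_{n,j},\qquad\nabla(E_Nf)(z_n)=\int_\bx f\,\Phi_{n,j}\,d\nu\quad(f\in\mathcal F_j).
\end{equation}
The function $\pi_k$ has mass $1-1/K$ on $I_{z_k}\setminus I_{z_{k+1}}$ and mass $1/K$ elsewhere. The sets $I_{z_k}\setminus I_{z_{k+1}}$ are disjoint, so
\begin{equation}\label{variation}
\|\Phi_{n,j}\|_{L^1(\nu)}\ge\Big(1-\frac2K\Big)\Big(|d_{n,j}|+\sum_{k=0}^{j-1}|d_{n,k}-d_{n,k+1}|\Big).
\end{equation}

{\it Step 2: passage to the limit.} Testing \eqref{hypothesis} with $u=K^j\chi_{V_{z_j}}$ gives
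\begin{equation}\label{test}
\Big(\sum_{n\ge1}q^{np}\|\Phi_{n,j}\|_{L^1(\nu)}^p\Big)^{1/p}\le
\begin{cases}L\big(q^jK^{j-j/p}+K^j/N\big),&1\le j\le N,\\ L/N,&j=0.\end{cases}
\end{equation}
In particular $|d_{n,j}|\le C_jq^{-n}$, with $C_j$ independent of $N$. Along a subsequence $N\to\infty$, all the $d_{n,k}$ converge. We keep the same notation for the limits. They satisfy \eqref{d} by dominated convergence, and $d_{n,0}=0$. Put
$$M_{n,j}=\max_{1\le k\le j}|d_{n,k}|,\qquad L'=\frac L{2(1-2/K)}.$$
Since $d_{n,0}=0$, \eqref{variation} gives in the limit $\|\Phi_{n,j}\|_{L^1(\nu)}\ge2(1-2/K)M_{n,j}$. We have to show that $L'\ge e\log q/(q-1)$.

{\it Step 3: an inequality for sequences.} We claim that, for $r\ge q$ and $n\ge1$,
\begin{equation}\label{layer}
\sum_{k\ge1}(q/r)^k|d_{n,k}|\le\frac{q(r-1)}{er\log q}\;q^n\sum_{j\ge1}r^{-j}M_{n,j}.
\end{equation}
For $0<t<M_{n,n}$, let $i=i(t)\in\{1,\dots,n\}$ be the least $k$ with $|d_{n,k}|>t$. Then
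$$\sum_{j\ge1}r^{-j}M_{n,j}=\frac r{r-1}\int_0^{M_{n,n}}r^{-i}\,dt.$$
On the other hand, $l\le q^l/(e\log q)$ for all $l>0$, and hence
$$\sum_{k\ge1}(q/r)^k|d_{n,k}|\le\int_0^{M_{n,n}}(n-i+1)(q/r)^i\,dt\le\frac{q^{n+1}}{e\log q}\int_0^{M_{n,n}}r^{-i}\,dt.$$
This proves \eqref{layer}.

{\it Step 4: the case $p_N\to1$.} Passing to the limit in the partial sums of \eqref{test}, we get $\sum_nq^nM_{n,j}\le L'q^j$ for $j\ge1$. Let $r>q$ and sum \eqref{layer} over $n$. By \eqref{d},
$$\sum_{k\ge1}(q/r)^k\le\frac{q(r-1)}{er\log q}\,L'\sum_{j\ge1}(q/r)^j.$$
Cancel the sums and let $r\to q$.

{\it Step 5: the case $p_N\to\infty$.} Fix $n$ and $l$. Before passing to the limit, and for $N\ge l$, test \eqref{hypothesis} with the function $u\in\mathcal U_l$ given by $u(0)=0$ and
$$u_j-u_{j-1}=q^{-j}\operatorname{sign}\Phi_{n,j},\qquad1\le j\le l.$$
Keep only the edge $e_{z_n}$ on the left-hand side. By \eqref{Phi},
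$$q^nK^{-n/p}\sum_{j=1}^lq^{-j}\|\Phi_{n,j}\|_{L^1(\nu)}\le L\Big(l^{1/p}+\frac1{N(q-1)}\Big).$$
Let $N\to\infty$ and then $l\to\infty$. We obtain $q^n\sum_jq^{-j}M_{n,j}\le L'$, and in particular $|d_{n,k}|\le L'q^{k-n}$. Now \eqref{d} and \eqref{layer} with $r=q$ give, for every $l$,
$$l\le\sum_{k=1}^l\sum_{n\ge1}|d_{n,k}|\le l\,\frac{q-1}{e\log q}\,L'+L'\sum_{1\le k\le l<n}q^{k-n}.$$
The last sum is bounded in $l$. Divide by $l$ and let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
{\bf Upper bounds.} Suppose that $(X,\mu,\nu)$ has a bounded linear extension operator. Choose a $\delta$-fine vertex set, $\delta\le1$. The condition of Theorem \ref{th2} holds for this vertex set, so the linear operator \eqref{operator} is available. By Lemma \ref{l-discrete}, Proposition \ref{p-extension} and \eqref{two-sided}, its norm is at most
$$(1+2\delta)(1+\eta)(1+\delta)\,2^{|1-2/p|}e.$$
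Let $\delta,\eta\to0$.

Given a finite tree with more than one edge, root it at a vertex that is not a leaf. Replace each edge that ends at a leaf, say of weight $w$, by an infinite path with weights $2^{j(p-1)}w$, $j\ge1$. Functions of finite energy have a limit along this path. By H\"older's inequality and its converse, the least energy on the path with initial value $t$ and limit $t'$ is $w|t-t'|^p$. Take $m\equiv0$ and $Z=Z_\nu$, where $\nu$ is the counting measure on the finite boundary. Then all $A_x$ are positive and $\omega$ charges every ray. Propositions \ref{p-trace} and \ref{p-extension} give $\Lambda_p^{\rm fin}\le2^{|1-2/p|}e$.

{\bf Lower bounds.} Let $p_N\ge1$ tend to $1$ or to $\infty$; the constant sequence $p_N=1$ is allowed. It suffices to show that $L\ge2e$ if $\Lambda_{p_N}<L$ for all $N$, and likewise for $\Lambda^{\rm fin}$. Fix $K\ge3$ and $q>1$.

For $p=p_N$ consider \eqref{KW-weights} with $\lambda=0$ and $\beta=\epsilon p+\log K-p\log q$, where $\epsilon>\log q$. Then $\theta=(\log q)/\epsilon\in(0,1)$. By the theorem of \cite{KW} quoted in the introduction, the uniform measure is admissible and a bounded linear extension operator exists. So there is one of norm at most $L$.

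By \eqref{conductance}, $w_x=c\,(q^p/K)^{|x|}$, where $c>0$ depends only on $p$, $q$ and $K$. Moreover $\mu(X)\le\frac K\beta\sum_{n\ge0}(Ke^{-\beta})^n$, which tends to zero as $\epsilon\to\infty$. Choose $\epsilon$ with $\mu(X)\le cN^{-p}$. Lemma \ref{l-discrete}, with $\delta\to0$, gives
$$\|u_N\|_\Tr\le c^{1/p}\Big([u]_p+\frac1N\sup|u|\Big)\qquad\text{for }u\in\mathcal U_N.$$
Also $c^{1/p}[v|_V]_p\le\|v\|_\Newton$ by \eqref{edge}. Hence \eqref{hypothesis} holds.

For $\Lambda^{\rm fin}$, use the $K$-ary tree of depth $N$ with weights $(q^p/K)^{|x|}$, and continue each extension as a constant below every leaf. Again \eqref{hypothesis} holds.

In both cases, apply Lemma \ref{l-sharp} and let $K\to\infty$ and $q\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

\begin{proof}
Let $g_y\ge0$ and $|x|=n$. By \eqref{Dn} and H\"older's inequality on each ray,
\begin{equation}\label{radial}
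D_n\int_{I_x}\Big(\sum_{k>n}g_{x_k(\xi)}\Big)^p\,d\nu\le\int_{I_x}\sum_{k>n}\sigma_k\,g_{x_k(\xi)}^p\,d\nu=\sum_{y>x}w_yg_y^p.
\end{equation}
Take $x=0$ and $g_y=\int_{e_y}|u'|\,ds$. We see that the variation of $u$ along rays has $L^p(\nu)$-norm at most $D_0^{-1/p}\|u'\|_{L^p(\mu)}$. In particular $\nu$ is admissible. Since $\mu$ is radial,
$$\int_X|u|^p\,d\mu\le\mu(X)\int_\bx\sup_{[0,\xi)}|u|^p\,d\nu.$$
Also $|u(0)|\lesssim\|u\|_\Newton$, by \eqref{edge} on one edge at the root. Consequently, whenever $u$ is absolutely continuous on each edge and $u'\in L^p(\mu)$,
\begin{equation}\label{homogeneous}
\|u\|_\Newton\approx|u(0)|+\|u'\|_{L^p(\mu)}\approx\|T_\nu u\|_{L^p(\nu)}+\|u'\|_{L^p(\mu)}.
\end{equation}

We apply the discrete results to the original vertex set, with $m\equiv0$ and $Z=Z_\nu$. By \eqref{radial}, $A_x\ge K^{-n}D_n$ for $|x|=n$. Finitely supported radial competitors give the reverse inequality, because $D_n$ is the infimum of $\sum_{k>n}\sigma_k|t_k|^p$ over finitely supported sequences with $\sum_{k>n}t_k=1$. By symmetry $\omega=\nu$, and so $D_x=D_n$. With $D_{-1}=0$, \eqref{integral-form} becomes
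$$\|f\|_\B^p=\sum_{n\ge0}(D_n-D_{n-1})\|f-\Av_nf\|_{L^p(\nu)}^p.$$
The description of $\Tr$ now follows from Propositions \ref{p-trace} and \ref{p-extension}, together with \eqref{edge}, \eqref{homogeneous} and the first part of Lemma \ref{l-discrete}.

If $D_n\to\infty$, then $R=\emptyset$ and the extension is linear. Otherwise $p=1$ and $R=\bx$. As $\nu$ has no atoms, Proposition \ref{p-nonlinear} then excludes a bounded linear extension operator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the weights \eqref{KW-weights} we have $\mu_\lambda(X)<\infty$ and $\sigma_n\approx e^{\epsilon n\theta p}n^\lambda$. With $\theta=0$ and $\lambda>p-1$ this gives $D_n\approx(n+1)^{\lambda-p+1}\to\infty$. So a bounded linear extension operator exists.

Let $t_n$ be the $p$th power of the $L^p(\nu)$-distance from $f$ to $\mathcal F_n$. Then $t_n$ decreases to zero and $t_n\approx\|f-\Av_nf\|_{L^p(\nu)}^p$. By Tonelli's theorem,
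$$\sum_{n\ge0}(D_n-D_{n-1})t_n=\sum_{n\ge0}D_n(t_n-t_{n+1}).$$
Hence $D_n$ may be replaced by any comparable nondecreasing sequence. Put $n_k=2^k$ and $b_k=2^{k(\lambda-p+1)}$ for $k\ge0$, and use the sequence $1+\sum_{n_k\le n}b_k$. Theorem \ref{th4} gives
$$\|f\|_\Tr^p\approx\|f\|_{L^p(\nu)}^p+\sum_{k\ge0}b_k\|f-\Av_{n_k}f\|_{L^p(\nu)}^p.$$
With $\Delta_k=\|\Av_{n_{k+1}}f-\Av_{n_k}f\|_{L^p(\nu)}$ we have
$$\Delta_k\le\|f-\Av_{n_k}f\|_{L^p(\nu)}\le\sum_{j\ge k}\Delta_j.$$
There is $\kappa>1$ such that $b_k\lesssim\kappa^{k-j}b_j$ for $k\le j$. By Young's convolution inequality, the sum over $k$ above is comparable to $\sum_kb_k\Delta_k^p$. This is the asserted formula.

If $r_k$ is a unit vector of $L^p(\nu)$ in the range of $\Av_{n_{k+1}}-\Av_{n_k}$, then $\sum_{k\ge1}k^{-2}r_k$ lies in $L^p(\nu)$ and has infinite energy. So the trace space is a proper subspace.

For $\theta>0$, the same argument with $n_k=k$ and $b_k=e^{\epsilon k\theta p}(k+1)^\lambda\approx D_k$ gives \eqref{KW-energy}.
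\end{proof}

\end{document}
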